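\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{fact}[prop]{Fact}
\newtheorem{defn}[prop]{Definition}
\numberwithin{equation}{section}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\gen}[1]{\langle #1\rangle}
\begin{document}
\title{Cherlin's conjecture for groups of finite Morley rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the definably primitive binary permutation groups of finite Morley rank. The infinite ones are abelian or generalized dihedral, and none of them is primitive. Thus Cherlin's list of primitive binary groups remains complete in finite Morley rank. The proof does not assume the Cherlin--Zilber conjecture.
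\end{abstract}
\maketitle

\section{Introduction}

A permutation group is \emph{binary} if its orbits on pairs determine its orbits on tuples of every length. The following statement was conjectured by Cherlin \cite{Ch1}. Its proof was completed by Gill, Liebeck and Spiga \cite{GLS}, after the work in \cite{Ch2,Wi,GS,DGS,GHS}.

\begin{thm}\label{t: finite}
The finite primitive binary permutation groups are:
\begin{enumerate}
\item the symmetric groups in their natural action;
\item the regular groups of prime order;
\item the primitive groups $V\rtimes \mathrm{O}(V)$, where $V$ is an anisotropic quadratic space over a finite field.
\end{enumerate}
\end{thm}

The proof goes through the finite simple groups one family at a time. In this paper we extend the theorem to groups of finite Morley rank. This class contains the finite groups and the algebraic groups over algebraically closed fields, and its simple members have not been classified: the Cherlin--Zilber conjecture, that the infinite ones are algebraic, is open. Our main result is as follows.

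\begin{thm}\label{t: main}
Let $G$ be a definably primitive binary permutation group of finite Morley rank. Then either $G$ is finite, and so appears in Theorem~\ref{t: finite}, or there is a torsion-free divisible abelian group $A$, with no proper non-trivial definable subgroup, such that
\begin{enumerate}
\item $G=A$, acting regularly on itself; or
\item $G=A\rtimes\gen{-1}$, acting on $A$ by the maps $x\mapsto \pm x+a$.
\end{enumerate}
\end{thm}

Conversely, the groups in (1) and (2) are easily seen to be binary and definably primitive. They are the characteristic zero forms of the cyclic and dihedral groups of prime degree. They are not primitive as abstract permutation groups, since the cosets of a non-trivial cyclic subgroup of $A$ are blocks. So we obtain:

\begin{cor}\label{c: main}
Every primitive binary permutation group of finite Morley rank is finite, and appears in Theorem~\ref{t: finite}.
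\end{cor}

Away from characteristic $2$, our method also applies to imprimitive groups.

\begin{thm}\label{t: imprimitive}
Let $G$ be an infinite binary permutation group of finite Morley rank, with $G^\circ$ transitive and with no infinite elementary abelian $2$-subgroup. Suppose that a point stabilizer $H$ has finite index in its normalizer. Then $G^\circ$ is abelian and regular, and $H$ is a finite elementary abelian $2$-group containing an element that inverts $G^\circ$.
\end{thm}

\subsection{Context and methods}

Permutation groups of finite Morley rank arise in model theory as binding groups. Their general theory was developed in \cite{MP,BC} and is surveyed in \cite{BD}. To our knowledge their relational complexity has not been studied before. Work since Theorem~\ref{t: finite} has dealt with the imprimitive binary actions of particular finite simple and quasisimple groups; see \cite{GG,GGL,dVG}.

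Corollary~\ref{c: main} is sharp in two ways. First, the isometry groups of real Euclidean and hyperbolic spaces are primitive and binary, so some hypothesis such as finite Morley rank is needed. Second, the corollary says that infinite primitive groups of finite Morley rank have relational complexity at least $3$, and this value is attained by $\mathrm{AGL}_1(\mathbb{C})$. Indeed every Frobenius group has relational complexity at most $3$, so the next case runs into the classification of Frobenius groups of finite Morley rank, which is listed as open in \cite{BD}.

We never identify a socle. Instead we study the \emph{closure} of an element, that is, the pointwise stabilizer of its set of fixed points. The main new observation is that, in a binary group, the closure of a generic element meets any given pointwise stabilizer $J$ in a generic element of $J$ (Lemma~\ref{l: descent}). This allows an induction on rank. In a minimal counterexample, a rank computation produces a generic projective plane whose lines are involutions. The binary condition then shows that \emph{any} two points are collinear, and such a plane cannot exist.

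Several ideas come from earlier work. Lemma~\ref{l: triple} is a form of the basic criterion of Gill and Guillot \cite{GG}. Lemma~\ref{l: swap} adapts an argument from Cherlin's affine case \cite{Ch2}, and Lemma~\ref{l: algebraic} uses $2$-transitive subsets as in \cite{GS}. Planes of involutions go back to Bachmann \cite{Ba} and, in finite Morley rank, to Nesin \cite{Ne}; see also \cite{CT}. Our plane is finally excluded with the help of a theorem of Deloro and Wiscons \cite{DW}. The only classification theorem that we use for infinite groups is that of Alt\i nel, Borovik and Cherlin \cite{ABC} in characteristic $2$. It is not needed for Theorem~\ref{t: imprimitive}.

The general lemmas are in \S\ref{s: lemmas} and \S\ref{s: generic}. The induction is carried out in \S\ref{s: odd}, where we prove Theorem~\ref{t: imprimitive}. Theorem~\ref{t: main} is proved in \S\ref{s: primitive}.

\section{Definitions and lemmas}\label{s: lemmas}

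A permutation group $G$ on $\Omega$ is \emph{binary} if the following holds for all $n$ and all $I,J\in\Omega^n$: if each pair $(I_i,I_j)$ is $G$-conjugate to $(J_i,J_j)$, then $I$ is $G$-conjugate to $J$. It has \emph{finite Morley rank} if $G$, $\Omega$ and the action are definable in a structure of finite Morley rank. It is \emph{definably primitive} if it is transitive and a point stabilizer is maximal among the proper definable subgroups. Standard facts about groups of finite Morley rank can be found in \cite{BN,Po}.

From now on, $G$ is a transitive binary permutation group of finite Morley rank on $\Omega$.

\begin{defn}{\rm
A subgroup of $G$ is \emph{closed} if it is the pointwise stabilizer of a subset of $\Omega$. The \emph{closure} $\cl(x)$ of an element or subset $x$ of $G$ is the smallest closed subgroup containing it. A \emph{reflection} is an involution $t$ such that $\gen t$ is closed.}
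\end{defn}

By the Baldwin--Saxl condition, every closed subgroup is the stabilizer of a finite set of bounded size. So the closed subgroups are uniformly definable, and their chains have bounded length. Note that $\cl(x)$ is definable from $x$ and is normalized by $C_G(x)$.

\begin{lem}\label{l: triple}
If $P,Q,R$ are closed, then $P\cap QR=(P\cap Q)(P\cap R)$.
\end{lem}
\begin{proof}
Let $P,Q,R$ be the stabilizers of finite tuples $\alpha,\beta,\gamma$, and let $p=qr$ with $p\in P$, $q\in Q$, $r\in R$. Any pair of entries of $(\alpha,\beta,\gamma)$ is mapped to the corresponding pair of $(\alpha,\beta^p,\gamma)$ by one of $1,p,r$. So some $w\in G$ maps the first tuple to the second. Then $w\in P\cap R$ and $pw^{-1}\in P\cap Q$. The reverse inclusion is clear.
\end{proof}

\begin{lem}\label{l: reduced}
Let $J$ be closed and let $g\in G$. There is $y\in Jg$ such that $\cl(y)\le\cl(x)$ for all $x\in Jg$.
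\end{lem}
\begin{proof}
Suppose that closed subgroups $P$ and $Q$ both meet $Jg$, and let $p\in P\cap Jg$. Then $p\in P\cap JQ=(P\cap J)(P\cap Q)$, so $P\cap Q$ meets $Jg$. Hence there is a smallest closed subgroup meeting $Jg$. Take $y$ in its intersection with $Jg$.
\end{proof}

We call such an element $y$ a \emph{reduced} element of $Jg$.

\begin{lem}\label{l: reflection}
Let $t$ be a reflection.
\begin{enumerate}
\item If $s\neq t$ is a reflection, then $s,t\in\cl(st)$.
\item If $K$ is closed and $t\notin K$, then $K\cap K^t=C_K(t)$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), apply Lemma~\ref{l: triple} to $t\in\gen t\cap\gen s\cl(st)$. For (2), if $k\in K\cap K^t$, then $t^kt=k^{-1}k^t\in K$, and so $t^k=t$ by (1).
\end{proof}

In the remaining lemmas of this section, abelian groups are written additively.

\begin{lem}\label{l: swap}
Let $J$ be closed, and let $V$ be an abelian subgroup normalized by $J$ with $V\cap J=1$. Let $u\in V$ and $x\in J$. Then $C_J(u)=J\cap J^u$ is closed, and some $k\in J$ fixes $u+u^x$ and maps $u$ to $u^x$.
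\end{lem}
\begin{proof}
The group $VJ$ acts on $V$ by affine maps, and the stabilizer of $u$ is $J^u$. Put $v=u+u^x$. The element $w\mapsto (w-v)^{x^{-1}}+v$ of $J^v$ maps $u$ to $u^x$. So $x\in J\cap J^uJ^v=C_J(u)C_J(v)$. Take $k$ to be the second factor.
\end{proof}

Recall that a connected abelian group with finitely many involutions is $2$-divisible.

\begin{lem}\label{l: finite}
Let $A$ be a definable connected abelian subgroup with finitely many involutions. Let $Q$ be a finite closed subgroup that normalizes $A$, meets it trivially, and acts on it faithfully. Then $Q=\gen{t_1}\times\dots\times\gen{t_k}$, where:
\begin{enumerate}
\item the closed subgroups of $Q$ are those generated by subsets of $\{t_1,\dots,t_k\}$, so the $t_j$ are the reflections in $Q$;
\item $B_j=[A,t_j]$ is infinite and connected, is inverted by $t_j$, and is centralized by $t_i$ for $i\ne j$; moreover $t_j^A=t_jB_j$;
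\item if $h\in Q$ inverts $A$, then $h=t_1\cdots t_k$, $\cl(h)=Q$ and $A=B_1+\dots+B_k$.
\end{enumerate}
\end{lem}
\begin{proof}
As $A$ is connected, there is $u\in A$ with $C_Q(u)=1$. By Lemma~\ref{l: swap}, every $x\in Q$ fixes $u+u^x$, so $x^2=1$. Thus $Q$ is elementary abelian.

For a character $\chi:Q\to\{\pm1\}$, let $A_\chi$ be the image of $A$ under $\sum_{x}\chi(x)x$. It is connected, and $Q$ acts on it through $\chi$. Since $A$ is $2$-divisible, it is the sum of the $A_\chi$. Let $\chi_1,\dots,\chi_k$ be the non-trivial characters with $A_\chi\neq0$. They generate the character group, because $Q$ is faithful. Their kernels are closed by Lemma~\ref{l: swap}.

Suppose that $\chi_1\cdots\chi_l=1$ is a minimal relation, so that $l\geq3$. For $i\le3$, put $P_i=\ker\chi_i\cap\bigcap_{4\le j\le l}\ker\chi_j$. Then $P_1\subseteq P_2P_3$, while $P_1\cap P_2=P_1\cap P_3\ne P_1$. This contradicts Lemma~\ref{l: triple}. So the $\chi_j$ form a basis, and we let $t_1,\dots,t_k$ be the dual basis.

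Every subset of the $t_j$ generates an intersection of kernels, which is closed. If $P\le Q$ is closed and $P\not\le\ker\chi_j$, then Lemma~\ref{l: triple}, applied to $P$, $\gen{t_j}$ and $\ker\chi_j$, gives $t_j\in P$. This proves (1). Parts (2) and (3) follow, since $B_j=A_{\chi_j}$.
\end{proof}

\begin{lem}\label{l: field}
Let $J$ be a definable group, with $J^\circ$ abelian, acting definably on an abelian group. Let $W$ be a minimal infinite definable $J^\circ$-invariant subgroup, and suppose that $J^\circ$ does not centralize $W$. Then $W$ is the additive group of a field, on which $J^\circ$ acts by scalars. Every element of $J$ that fixes a non-zero element of $W$ centralizes $W$.
\end{lem}
\begin{proof}
By Zilber's field theorem, $J^\circ$ generates a definable field $F$ of endomorphisms of $W$, and $W=vF$ for any non-zero $v\in W$. If $k\in J$ fixes $v$, then $k$ normalizes $W$ and induces a definable automorphism of $F$ of finite order. Its fixed field is infinite and definable, so it equals $F$. Hence $k$ is $F$-linear, and centralizes $W$.
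\end{proof}

\section{On generic elements}\label{s: generic}

Our hypotheses and conclusions are unaffected by elementary extension, so we work in a large saturated model of the structure induced on $G$. Whenever data are fixed, we name by constants a small model over which they are defined. Types over the constants are stationary. We write $\rk(a/\Sigma)$ for the Morley rank of the type of $a$ over $\Sigma$; this rank is additive.

We write $[X]$ for the canonical parameter of a definable set $X$, and call $X$ \emph{algebraic over} $\Sigma$ if $[X]\in\acl(\Sigma)$. An element $a\in X$ is \emph{generic in $X$ over $\Sigma$} if $\rk(a/\Sigma,[X])=\rk X$.

\begin{defn}{\rm
Let $L$ be closed, and let $C$ be a coset of $L^\circ$ in $L$. We say that $C$ is a \emph{dispersed coset} of $L$ if, for every $x\neq1$, the set $\{g\in C\mid x\in\cl(g)\}$ has smaller rank than $C$.}
\end{defn}

We often use this as follows. Suppose that $g$ is generic over $\Sigma$ in a dispersed coset, and that $Y\not\subseteq\{1\}$ is algebraic over $\Sigma$. Then $Y\not\subseteq\cl(g)$, since we may choose $x\in Y\setminus\{1\}$ independent of $g$ over $\Sigma$.

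\begin{lem}\label{l: exists}
Suppose that $G^\circ$ is transitive, and that $H=G_\alpha$ has finite index in $N_G(H)$. Then $G$ has a dispersed coset whose generic elements have closure conjugate to $H$.
\end{lem}
\begin{proof}
We first find a coset $C_0$ of $H^\circ$ in $H$ whose generic elements have closure $H$. Choose a closed subgroup $P\le H$ that is maximal with the following property: for some coset $C_0$, we have $P\le\cl(x)$ whenever $x$ is generic in $C_0$ over $[P]$.

Suppose that $P\neq H$. Let $J\le H$ be a closed subgroup, minimal subject to $J\not\le P$. Take $j\in J\setminus P$, and take $x$ generic in $C_0$ over $[P],[J],j$. By maximality $J\not\le\cl(x)$, so $J\cap\cl(x)\le P$. By Lemma~\ref{l: triple},
\[
j=x^{-1}\cdot xj\in(J\cap\cl(x))(J\cap\cl(xj)).
\]
Hence $J\cap\cl(xj)\not\le P$, and so $J\le\cl(xj)$. Then $\cl(xj)$ contains $x$, and hence $P$. As $xj$ is generic in $C_0j$, this contradicts maximality. So $P=H$.

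Now let $(x,a)$ be generic in $C_0\times G^\circ$, and put $g=x^a$. Then $\cl(g)=H^a$, so $g$ determines $N_G(H)a$. Therefore $\rk(x,a/g)\le\rk H$, and $g$ is generic in $C=xG^\circ$. Its closure is the stabilizer of the generic point $\alpha^a$.

To see that $C$ is dispersed, it remains to check that an element $z$ which fixes a point generic over $z$ is trivial. Take points $\alpha_1,\alpha_2,\dots$, independent and generic over $z$. For some $n$, the stabilizer $K$ of $(\alpha_1,\dots,\alpha_n)$ fixes $\alpha_{n+1}$. Hence two independent generic $n$-tuples have the same stabilizer, and so all generic $n$-tuples do. Thus $K$ is normal in $G$, and $z\in K=1$.
\end{proof}

The next lemma is the basis of our induction.

\begin{lem}\label{l: descent}
Let $J\le L$ be closed subgroups, algebraic over $\Sigma$, and let $g$ be generic in $L$ over $\Sigma$. Then $g=hy$, where $h,y\in\cl(g)$ and $h$ is generic in $J$ over $\Sigma,y$. If $gL^\circ$ is a dispersed coset of $L$, then $hJ^\circ$ is a dispersed coset of $J$.
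\end{lem}
\begin{proof}
Choose a reduced element $y$ of $Jg$, independent of $g$ over $\Sigma,[Jg]$, and put $h=gy^{-1}$. Then $y\in\cl(g)$, and so $h\in J\cap\cl(g)$. Since $\rk([Jg]/\Sigma)\le\rk L-\rk J$, we have
\[
\rk(h/\Sigma,y)=\rk(g/\Sigma,y)=\rk(g/\Sigma,[Jg])\geq\rk J.
\]
Suppose that some $x\neq1$ lies in the closure of the generic elements of $hJ^\circ$. This coset is algebraic over $\Sigma$, so we may choose $x$ independent of $(g,y)$ over $\Sigma$. Then $x\in\cl(h)\le\cl(g)$, and $g$ is generic over $x$. So $gL^\circ$ is not dispersed.
\end{proof}

\begin{lem}\label{l: base}
Let $y$ be generic in a closed subgroup $J$, and suppose that $\cl(y)$ is finite. Then $J^\circ$ is abelian and is inverted by $y$. If $yJ^\circ$ is dispersed, then $y^2=1$ and $\cl(y)\cap J^\circ=1$.
\end{lem}
\begin{proof}
We may assume that $J$ is defined over the constants. Let $k$ be either $y^{-2}$ or an element of $\cl(y)\cap J^\circ$. Take $y_1$ generic in $yJ^\circ$ over $y$, and put $y_2=ky_1$. As $k$ is algebraic over $y$, either $y_2$ or $y_2^{-1}$ is generic in $yJ^\circ$ over $y$. So $\cl(y_1)$ and $\cl(y_2)$ are finite. By Lemma~\ref{l: triple},
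\[
k=y_2y_1^{-1}\in(\cl(y)\cap\cl(y_2))(\cl(y)\cap\cl(y_1)).
\]
An element of $\cl(y)\cap\cl(y_i)$ is algebraic over each of the independent elements $y$ and $y_i$, so it is a constant. Thus $k$ is a constant. If $yJ^\circ$ is dispersed, this forces $k=1$.

In all cases $y^2$ is a constant, so $(ya)^2=y^2$ for $a$ generic in $J^\circ$ over $y$. Hence $y$ inverts the generic elements of $J^\circ$. Applying this to independent generic elements $a,b$ and to $ab$, we find that $a$ and $b$ commute. The result follows.
\end{proof}

\section{The groups of odd or degenerate type}\label{s: odd}

This section is devoted to the following result.

\begin{prop}\label{p: core}
Let $L$ be a closed subgroup with no infinite elementary abelian $2$-subgroup, and let $C$ be a dispersed coset of $L$. Then the generic elements of $C$ have finite closure.
\end{prop}

Let $L$ be a counterexample of least rank. Take independent generic elements $g,g'$ of $C$, and put
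\[
M=\cl(g),\qquad M'=\cl(g'),\qquad A=M^\circ,\qquad A'=(M')^\circ,\qquad D=M\cap M'.
\]
The groups $M$ and $M'$ are infinite. They do not contain $L^\circ$, so they have smaller rank than $L$.

By Lemma~\ref{l: descent}, we can write $g=hy$, where $h\in D$, $y\in M$, and $h$ is generic in $M'$ over $g',y$. Moreover $hA'$ is dispersed, so $\cl(h)$ is finite by minimality. By Lemma~\ref{l: base}, $A'$ is abelian, $h$ is an involution inverting $A'$, and $\cl(h)\cap A'=1$. In the same way $g'=h'y'$, where $h'\in D$ is generic in $M$ over $g,y'$ and inverts the abelian group $A$. Both $A$ and $A'$ have finitely many involutions, so they are $2$-divisible.

\subsection{The intersection of two generic closures}

\begin{lem}\label{l: D}
We have $D\cap A=D\cap A'=1$ and $D=\gen{t_1}\times\dots\times\gen{t_k}$, where the $t_j$ are the reflections in $D$, and $h=h'=t_1\cdots t_k$. Put $X_j=t_j^A$ and $X_j'=t_j^{A'}$. Then:
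\begin{enumerate}
\item $X_j$ is a coset of the infinite connected group $[A,t_j]$ and is algebraic over $g$, and likewise for $X_j'$, $A'$ and $g'$;
\item every closed subgroup that meets $A$ non-trivially contains some $X_j$;
\item $(t_1,\dots,t_k)$ is generic in $\prod X_j$ over $g$, and generic in $\prod X_j'$ over $g',y$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $Q=\cl(h')$. Since $h'A=(h')^A$, an element of $Q$ that centralizes $A$ lies in the closure of every element of the dispersed coset $h'A$. So $Q$ is faithful on $A$, and Lemma~\ref{l: finite} gives $Q=\prod\gen{t_j}$. The classes $X_j=t_j^A$ depend only on the coset $h'A$, so they are algebraic over $g$.

Let $1\neq u\in A$, and write $u=a^2$ with $a\in A$. Then $h'=(h')^au^{-1}$, so
\[
h'\in(Q\cap Q^a)(Q\cap\cl(u))=C_Q(a)(Q\cap\cl(u)).
\]
As $h'$ does not centralize $a$, the closed subgroup $Q\cap\cl(u)$ is non-trivial, and so contains some $t_j$. Since $A$ normalizes $\cl(u)$, we get $X_j\subseteq\cl(u)$. This proves (2). As $C$ is dispersed and $g'$ is generic over $g$, the group $M'$ contains no $X_j$. Hence $D\cap A=1$, and $D$ is finite.

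The group $Z=C_D(A)$ is closed by Lemma~\ref{l: swap}. Each $t_j$ normalizes $Z$ and lies outside it, so it centralizes $Z$ by Lemma~\ref{l: reflection}(2). Thus $Z\le C_M(h'A)$. The latter group meets $A$ in elements of order at most $2$, so it is finite, and its elements are algebraic over $g$. Since $Z\le M'$, it follows that $Z=1$.

Now Lemma~\ref{l: finite} applies to $D$, and shows that $D=\cl(h')=Q$ and that $h'$ is the product of the reflections in $D$. By symmetry the same holds for $h$ and $A'$, so $h=h'$.

Finally, every tuple in $\prod X_j$ is $A$-conjugate to $(t_1,\dots,t_k)$, and can be recovered from the closure of its product. So multiplication is a bijection $\prod X_j\to hA$, and similarly for $\prod X'_j\to hA'$. This gives (3).
\end{proof}

Fix $t=t_1$, and put
\[
X=X_1,\qquad B=[A,t],\qquad J=\cl(X),\qquad b=\rk B.
\]
Define $X',B',J',b'$ in the same way, using $t$ and $A'$. All elements of $X=tB$ are reflections. If $1\neq v\in B$ and $s\in X$, then $v=s\cdot sv$. So Lemma~\ref{l: reflection}(1) gives
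\begin{equation}\label{e: TI}
\cl(v)=J\qquad\text{for all }1\neq v\in B.
\end{equation}

\begin{lem}\label{l: J}
The group $\cl(y)$ is finite, $J\cap M'=\gen t$, and $J^\circ=B$.
\end{lem}
\begin{proof}
We begin with a remark. Suppose that $P\le M$ is a definable subgroup, and that $t_j$ is generic in $X_j'$ over $[P]$. Then $t_j\notin P$. For otherwise $P$ contains two elements of $X_j'$, whereas $P\cap A'\le D\cap A'=1$.

By this remark, $\cl(y)$ contains no $t_j$. So $\cl(y)\cap A=1$ by Lemma~\ref{l: D}(2), and $\cl(y)$ is finite. The element $y=hg$ is generic in $M$ over $g$, so it inverts $A$ by Lemma~\ref{l: base}. Hence $g$ centralizes $A$.

Next, $(g')^g$ has the same type as $g'$ over $\acl(g)$. So the reflections in $D^g=M\cap\cl((g')^g)$ lie in $\bigcup X_j$. Since $t^g$ acts on $A$ as $t$ does, we get $t^y=t^g\in X$.

Suppose that $t^y=t$. As $t$ is generic in $X'$ over $g',y$, the element $y$ centralizes $X'$. So $g=hy$ normalizes $X'$. Since $g$ is generic in $C$ over $g'$, it follows that $L^\circ$ normalizes $X'$. Then $X=t^A\subseteq X'$, contrary to $D\cap A=1$.

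Thus $1\ne tt^y\in B$, and $J=\cl(tt^y)$ is definable over $t,y$. By the remark, $t_j\notin J$ for $j\ne1$. Hence $J\cap M'=J\cap D=\gen t$. Finally, $J$ is algebraic over $g$. So Lemma~\ref{l: descent}, applied to $g'$, shows that $J\cap M'$ contains an element generic in $J$ over $g$. Therefore $\rk J=\rk(t/g)=b$.
\end{proof}

By symmetry, $(J')^\circ=B'$. Note that $[X]$ and $[J]$ are algebraic over each other.

\subsection{A generic projective plane}

Let $p$ be the type of $[X]$ and $q$ the type of $t$, both over the constants. We think of the realizations of $p$ as points, and of the realizations of $q$ as lines.

\begin{lem}\label{l: plane}
Both $p$ and $q$ have rank $2b$, and $[X']$ realizes $p$. Two elements of $X$ that are independent and generic over $[X]$ are independent realizations of $q$.
\end{lem}
\begin{proof}
Put $m=\rk([J])$. Apply Lemma~\ref{l: descent} to $J\le M$ and to $y$, which is generic in $M$ over $g$. We obtain $r\in J\cap\cl(y)$, generic in $J$ over $g$. As $\cl(y)$ is finite, $r$ is algebraic over $y$. Also $t$ is definable over $[J],g'$. Hence
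\[
f:=\rk([J]/r)\geq\rk([J]/g',y)\geq\rk(t/g',y)=b'.
\]
Let $[J_1],[J_2]$ be independent realizations of the type of $[J]$ over $\acl(r)$. Then $J_1\neq J_2$, so $J_1\cap J_2$ is finite by \eqref{e: TI}. Thus $r$ is algebraic over $[J_1],[J_2]$, and $\rk(r)+2f\le2m$. On the other hand, $\rk(r)+f=\rk(r,[J])=m+b$. Subtracting, we get
\begin{equation}\label{e: lower}
m\geq b+f\geq b+b'.
\end{equation}

Next, $t$ is algebraic over $g,g'$, so $\rk(g)+\rk(g')\le\rk(t)+\rk(g/t)+\rk(g'/t)$. Here $\rk(g/t)=\rk(g)+b-\rk(t)$, and similarly for $g'$. Therefore $\rk(t)\le b+b'$. Let $s$ be generic in $X$ over $g,t$. Then $s$ realizes $q$ and $J=\cl(ts)$, so
\begin{equation}\label{e: upper}
m+2b=\rk(t,s)\le2\rk(t)\le2b+2b'.
\end{equation}

Together, \eqref{e: lower} and \eqref{e: upper} give $b\le b'$. By symmetry $b=b'$, and equality holds throughout. So $m=\rk(t)=2b$, and $t,s$ are independent. Likewise an element $s'$, generic in $X'$ over $g',t$, realizes $q$ and is independent of $t$. So $(t,s)$ and $(t,s')$ have the same type. Since $X=t\cl(ts)^\circ$ and $X'=t\cl(ts')^\circ$, the parameter $[X']$ realizes $p$.
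\end{proof}

By stationarity, any two independent points have a unique line in common, as $X$ and $X'$ do. Similarly, any two independent lines belong to a common point. We have no further use for $g$, $g'$, $h$, $y$ and $r$.

\begin{lem}\label{l: N}
The product of two independent realizations of $q$ is generic in a definable connected subgroup $N\le L$ of rank $3b$, which contains $B$ and is normalized by $t$. The class $R=t^N$ lies in $tN$ and has generic type $q$. The set $XR$ is generic in $N$.
\end{lem}
\begin{proof}
Let $(x,x')$ be generic in $B\times B'$ over $[X],[X']$. Then $x$ and $x'$ are independent, and each has the type of a product of two independent realizations of $q$. This type has rank $2b+b$, by \eqref{e: TI}. The pair $(xt,tx')$ is generic in $X\times X'$ over $[X],[X']$, so it consists of independent realizations of $q$. Hence $xx'=xt\cdot tx'$ has the same type as $x$. A stationary type with this property is the generic type of a definable connected group, namely its stabilizer. This is $N$, and clearly $B\le N$.

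The elements $ts$, where $s$ realizes $q$ and is independent of $t$, generate $N$ and are inverted by $t$. So $t$ normalizes $N$, and $R\subseteq tN$.

Two independent realizations of $q$ lie in a common point, so they are $N$-conjugate. Hence $R$ contains all realizations of $q$. If $(s,t)$ is generic in $X\times X$, then so is $(s,t^s)$. Using this twice, we see that $t^{s_1s_2}$ realizes $q$ whenever $t,s_1,s_2$ are independent realizations of $q$. So $q$ is generic in $R$.

Finally, $x'$ is generic in $N$ over $[X]$, and $x'=t\cdot tx'\in XR$.
\end{proof}

In particular $X\subseteq R$, and $C_N(s)$ has rank $b$ for all $s\in R$. Put $T_s=C_N(s)^\circ$.

\subsection{Any two points are collinear}

So far we have only generic information about the plane. The next lemma concerns \emph{every} conjugate of $J$.

\begin{lem}\label{l: collinear}
Let $a\in N$, and suppose that $J_1=J^a$ is different from $J$. Then some element of $X\cap J_1$ inverts $B_1=B^a$.
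\end{lem}
\begin{proof}
By \eqref{e: TI}, the group $Q=J\cap J_1$ meets $B$ and $B_1$ trivially, so it is finite. Suppose that $z\in J_1$ and $w\in J$ satisfy $z^w\in J_1$. Then Lemma~\ref{l: triple} gives
\begin{equation}\label{e: comm}
z^{-1}z^w=(w^{-1})^zw\in J_1\cap J^zJ=Q^zQ,
\end{equation}
which is a finite set. The same holds with $J$ and $J_1$ interchanged.

We first show that $B_1$ does not normalize $J$. If it does, then each element of $J$ has finitely many $B_1$-conjugates, by \eqref{e: comm}. So $B_1$ centralizes $J$, and $T_s=B_1$ for all $s\in X$. By Lemma~\ref{l: plane}, $T_s$ is then the same for any two independent realizations of $q$, and hence for all of them. Thus $B_1$ is normal in $N$. This gives $B_1=B$ and $J_1=J$, a contradiction.

Now let $(v,x,v')$ be generic in $B\times B_1\times B$ over $a$ and $[X]$. Then $x$ does not normalize $J$. We claim that $vxv'$ has only finitely many factorizations $v_1x_1v_1'$ with $(v_1,x_1,v_1')\in B\times B_1\times B$.

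Given such a factorization, put $w=v'(v_1')^{-1}$, so that $Jx_1=Jxw$. Fix a reduced element $z$ of $Jx$. Then $z^w$ is a reduced element of $Jx_1$, so both $z$ and $z^w$ lie in $J_1$. By \eqref{e: comm}, $w$ lies in one of finitely many cosets of $C_B(z)$. But $C_B(z)=1$, since otherwise $z$, and hence $x$, would normalize $J$ by \eqref{e: TI}. So there are finitely many choices for $w$. Each determines $v_1$ and $x_1$, because $B\cap B_1=1$. This proves the claim.

It follows that $vxv'$ is generic in $N$, and so lies in $XR$. This set is invariant under left and right multiplication by $B$. Hence $x=sr$ with $s\in X$ and $r\in R$. As $x\notin J$, the reflection $r$ is the only reduced element of $Jx$. Therefore $r\in\cl(x)=J_1$, and $s\in Q$. Now $s$ inverts $x$, and $x$ is generic in $B_1$ over $s$ because $Q$ is finite. So $s$ inverts $B_1$.
\end{proof}

\subsection{The contradiction}

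We need the following results. A \emph{$2$-torus} is a divisible abelian $2$-group. A subgroup is \emph{TI} if distinct conjugates of it meet trivially.

\begin{fact}\label{f: odd}
Let $N$ be a connected group of finite Morley rank that contains an involution, but no infinite elementary abelian $2$-subgroup.
\begin{enumerate}
\item The maximal $2$-tori of $N$ are conjugate, every involution lies in one, and the definable hull of a generic element contains one \textup{(\cite{Ch3}; \cite[Theorems 1 and 3]{BuC})}.
\item The centralizer in $N$ of a $2$-torus is connected \textup{\cite{AB}}.
\item Let $B<N$ be definable, connected, TI and of finite index in its normalizer. Then some product of two involutions of $N$ lies in no conjugate of $B$ \textup{\cite[Theorem A]{DW}}.
\end{enumerate}
\end{fact}

We also use the standard fact that a definable involutory automorphism of a connected group, with finitely many fixed points, is inversion. By \eqref{e: TI}, $B$ is TI in $N$, and the centralizer of any non-trivial element of $B$ normalizes $B$.

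\begin{lem}\label{l: involutions}
The following hold.
\begin{enumerate}
\item $B$ contains an involution, and every involution of $N$ lies in a conjugate of $B$.
\item $T_s$ is abelian for all $s\in R$, and $N_N(B)^\circ=C_N(B)=B$.
\item If $i\in B$ and $j\in N\setminus B$ are involutions, then some $s\in X$ commutes with both, and $ij$ centralizes $T_s$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $r$ be generic in $R$ over $[X]$. Then $r$ does not normalize $J$, for otherwise $N$ would, giving $R\subseteq J$. Since $J^r=J^{tr}$, Lemma~\ref{l: collinear} provides $s\in X\cap J^r$. By Lemma~\ref{l: reflection}(2), $s$ commutes with $r$. So $sr$ is an involution of $N$. Now $B$ contains a generic element of $N$, and hence a maximal $2$-torus $S$ of $N$. Part (1) follows from Fact~\ref{f: odd}(1).

Let $i\in B$ be an involution. Then $i$ and $[J]$ are algebraic over each other, so $\rk(i/t)=\rk([J]/t)=2b+b-2b=b$. Also $i\in C_N(t)$. Thus $i$ is generic in $C_N(t)$ over $t$, and the generic elements of $iT_t$ are involutions. So $i$ inverts $T_t$, and $T_t$ is abelian.

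The group $N_{T_t}(B)^\circ$ centralizes $i$, since $B$ has finitely many involutions. It is also inverted by $i$, so it is trivial. Now $N_N(B)^\circ$ normalizes $J$, and hence the coset $X=t^B$. By the Frattini argument, $N_N(B)^\circ=B$. The group $C_N(S)$ is connected and normalizes $B$, so $C_N(B)\le C_N(S)\le B$. This proves (2).

For (3), let $j$ lie in the conjugate $B_1\neq B$. By Lemma~\ref{l: collinear}, some $s\in X$ inverts both $B$ and $B_1$, and so commutes with $i$ and $j$. By (2), $C_{T_s}(j)^\circ\le C_{B_1}(s)$, which is finite. So $j$ inverts $T_s$. The same is true of $i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p: core}]
By Fact~\ref{f: odd}(3), some product of two involutions lies in no conjugate of $B$. By Lemma~\ref{l: involutions}(3), this product centralizes $T_s$ for some $s\in R$. Since $C_N(B)=B$, it follows that $T_s$ is not conjugate to $B$. As $R$ is a single class, this holds for every $s\in R$.

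\smallskip
\textbf{Products of two involutions.} Let $i\in B$ and $j\in N\setminus B$ be any involutions, and put $c=ij$. We claim that $c$ lies in no conjugate of $B$, and that $i$ inverts $C_N(c)^\circ$.

We know that $c$ centralizes some $T_s$. If $c$ lay in a conjugate $B_2$ of $B$, then $T_s$ would normalize $B_2$, and so would equal $B_2$. This proves the first assertion.

Suppose that $c$ centralizes a non-trivial element of $B$. Then $c$ normalizes $B$, and so does $j$. Since $C_N(j)^\circ$ is a conjugate of $B$ other than $B$, the group $C_B(j)$ is finite. So $j$ inverts $B$ and commutes with $i$. Then $c$ is an involution, contrary to the first assertion. Thus $C_B(c)=1$. Since $C_N(i)^\circ=B$, the involution $i$ has finitely many fixed points on $C_N(c)^\circ$, and the claim follows.

\smallskip
\textbf{An abelian normal subgroup.} Let $I$ be the $N$-class of an involution of $B$. It has rank $2b$ and degree $1$. The pairs of elements of $I$ that lie in distinct conjugates of $B$ form a set of rank $4b$. Their products avoid $\bigcup_{a\in N}B^a$, which is generic in $N$, so the products form a set of rank less than $3b$. Hence some product $c=ij$ arises from a set of pairs of rank greater than $b$. The first entries of these pairs invert $c$, so $\rk C_N(c)>b$. After conjugating, we may assume that $i\in B$.

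The group $V_1=C_N(c)^\circ$ is abelian, is inverted by $i$, and contains $T_s$ for some $s\in X$. Choose $c'\in V_1$ outside $B\cup C_N(s)$. Then $ic'$ is an involution outside $B$. By Lemma~\ref{l: involutions}(3), $c'$ centralizes $s'$ and $T_{s'}$ for some $s'\in X$, and necessarily $s'\neq s$.

Put $V=C_N(c')^\circ$. This group is abelian, is inverted by $i$, and contains both $T_s$ and $T_{s'}$. The intersection $T_s\cap T_{s'}$ centralizes $ss'\in B\setminus\{1\}$, so its connected component lies in the finite group $C_B(s)$. Therefore $\rk V\geq2b$.

It follows that $iV=i^V$ is generic in $I$. The same is true of $iV^v$ for each $v\in B$, so $B$ normalizes $V$. Also $V\cap B=1$, since otherwise $V$ would normalize $B$. Thus $N=V\rtimes B$.

\smallskip
\textbf{Conclusion.} The derived subgroup $[N,N]\le V$ is definable, connected, non-trivial and normalized by $X$. The group $[N,N]\cap J$ is finite and normalized by $B$, so it lies in $C_N(B)=B$ and is trivial.

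Let $W$ be a minimal infinite definable $B$-invariant subgroup of $[N,N]$, and let $1\neq v\in W$. Then $v$ does not centralize $B$. Since $[v,B]\le V$, it does not normalize $B$ either. So $J^v\ne J$, and Lemma~\ref{l: collinear} provides $s\in X\cap J^v$. Then
\[
s\cdot vsv^{-1}\in J\cap[N,N]=1,
\]
so $s$ centralizes $v$. By Lemma~\ref{l: field}, applied to $B\gen s$, the element $s$ centralizes $W$. Hence so does $[B,s]=B$. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: imprimitive}]
By Lemma~\ref{l: exists} and Proposition~\ref{p: core}, $H$ is finite. By Lemma~\ref{l: base}, $G^\circ$ is abelian, is inverted by an element of $H$, and meets $H$ trivially. So $G^\circ$ is regular, and $H$ acts on it faithfully. Now apply Lemma~\ref{l: finite}.
\end{proof}

\section{The primitive groups}\label{s: primitive}

It remains to deal with infinite elementary abelian $2$-subgroups. A \emph{$2$-unipotent} group is a definable connected nilpotent $2$-group of bounded exponent. We use the classification of the simple groups of even and mixed type in the following form.

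\begin{fact}[\cite{ABC}]\label{f: even}
Let $L$ be a group of finite Morley rank that contains an infinite elementary abelian $2$-subgroup, but no non-trivial normal $2$-unipotent subgroup. Then $L^\circ$ has a definable normal subgroup which is a quasisimple algebraic group over an algebraically closed field of characteristic $2$.
\end{fact}

\begin{lem}\label{l: algebraic}
Let $L$ be a closed subgroup with a dispersed coset $C$. If $L$ has no non-trivial normal $2$-unipotent subgroup, then $L$ has no infinite elementary abelian $2$-subgroup.
\end{lem}
\begin{proof}
Suppose otherwise. Let $S$ be the normal subgroup given by Fact~\ref{f: even}, and let $F$ be its field. We show that $S\le\cl(g)$ for generic $g\in C$, which is a contradiction.

Let $g$ be generic in $C$, and let $l\geq1$ be least such that $g^l$ normalizes $S$. Distinct conjugates of $S$ commute. So, for $s\in S$, the element $(sg)^l$ acts on $S$ as $sg^l$ does. Replacing $g$ by $sg$ with $s$ generic over $g$, we may assume that the automorphism $x$ of $S$ induced by $g^l$ is generic in its coset of $\Inn(S)$.

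A definable group of automorphisms of $S$ consists of products of inner and graph automorphisms \cite[Theorem 8.4]{BN}. So the coset of $x$ contains a graph automorphism $\sigma$, of order $e\ge1$ say, which normalizes a maximal torus $T$ and preserves a set of positive roots.

Let $\tau$ be generic in $T$, and let $z$ be the automorphism $\tau\sigma$. Then $z^e$ is induced by an element of $T$. It acts on the root subgroup of a root $\rho$ by the scalar $\prod_{i<e}(\sigma^i\rho)(\tau)$. A sum of roots of the same sign is non-zero, so this scalar is generic in $F^\times$. In particular $C_S(z^e)^\circ=T$. So, for $s'$ generic in $S$ over $\tau$, the conjugate $z^{s'}$ determines $N_S(T)s'$. Counting ranks, we find that $z^{s'}$ is generic in the coset of $x$, and hence has the same type as $x$. Therefore there is a maximal torus of $S$ such that $g^{le}$ acts on each of its root subgroups by a generic scalar.

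In positive characteristic, every definable subgroup of $F^\times$ is the definable hull of its torsion (\cite{Wa}; see also \cite[\S I.4]{ABC}), and so is defined over the constants. Thus a generic scalar lies in no proper definable subgroup of $F^\times$. It follows that the definable hull $Y$ of $g^{le}$ is transitive on $U\setminus\{1\}$ for each of these root subgroups $U$. Note that $Y\le\cl(g)$.

Suppose that some such $U$ moves a point $\beta$ fixed by $g$. Then $U_\beta$ is a proper $Y$-invariant subgroup of $U$, so it is trivial. Hence $UY$ is $2$-transitive on the infinite set $\beta^U$. Since $G$ is binary, it induces every permutation of every finite subset of $\beta^U$. This gives an infinite descending chain of closed subgroups, which is impossible. So each $U$ lies in $\cl(g)$, and $S\le\cl(g)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: main}]
Let $G$ be infinite and definably primitive, with point stabilizer $H$. Then $G^\circ$ is transitive. If $H=1$, then $G$ has no proper non-trivial definable subgroup. It is therefore abelian by Reineke's theorem, and it is torsion-free and divisible. This is case (1).

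So assume that $H\neq1$. Then $N_G(H)=H$. By Lemma~\ref{l: exists}, $G$ has a dispersed coset whose generic elements have closure conjugate to $H$. We consider three cases.

\smallskip
\textbf{Suppose that $H$ is finite.} By Lemma~\ref{l: base}, $A=G^\circ$ is abelian, $H\cap A=1$, and $A$ is inverted by an element $x$ with $\cl(x)=H$. So $A$ is regular and $H$ is faithful on it. An involution of $A$ would centralize $x$, and so normalize $H$; hence there is none. Lemma~\ref{l: finite} now gives $H=\gen{t_1}\times\dots\times\gen{t_k}$. Each $[A,t_j]$ is $H$-invariant, so it equals $A$. Thus $k=1$ and $H=\gen x$. Every subgroup of $A$ is $H$-invariant, so $A$ has no proper non-trivial definable subgroup. This is case (2).

\smallskip
\textbf{Suppose that $H$ is infinite and $G$ has no non-trivial abelian normal subgroup.} Then $G$ has no non-trivial normal $2$-unipotent subgroup. By Lemma~\ref{l: algebraic}, it has no infinite elementary abelian $2$-subgroup. Proposition~\ref{p: core} now says that $H$ is finite, a contradiction.

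\smallskip
\textbf{Suppose that $H$ is infinite and $G$ has a non-trivial abelian normal subgroup $V$.} We may take $V$ to be definable. Then $G=V\rtimes H$, and $H$ acts faithfully on $V$ with no proper non-trivial definable invariant subgroup. In particular $V$ is connected and $C_V(H^\circ)=1$.

Let $U$ be a normal $2$-unipotent subgroup of $H$. In a connected solvable group of finite Morley rank, every $2$-unipotent subgroup lies in the Fitting subgroup \cite[\S I.8]{ABC}. So $VU$ is nilpotent, and $C_V(U)\neq1$. Hence $C_V(U)=V$, and $U=1$.

By Lemma~\ref{l: descent}, $H$ has a dispersed coset. So, by Lemma~\ref{l: algebraic}, it has no infinite elementary abelian $2$-subgroup. Proposition~\ref{p: core} and Lemma~\ref{l: base} then show that $H^\circ$ is abelian.

Write $V$ additively, and let $W$ be a minimal infinite definable $H^\circ$-invariant subgroup. By Lemma~\ref{l: field}, some $x\in H^\circ$ acts on $W$ as a scalar $\lambda\neq\pm1$. Let $0\neq u\in W$. By Lemma~\ref{l: swap}, some element of $H$ fixes the non-zero vector $(1+\lambda)u$ and maps $u$ to $\lambda u$. This contradicts Lemma~\ref{l: field}, and the proof is complete.
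\end{proof}

\end{document}
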